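\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{fact}[lem]{Fact}
\newtheorem{constr}[lem]{Construction}
\newtheorem{ex}[lem]{Example}
\newtheorem{question}[lem]{Question}
\numberwithin{equation}{lem}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\mathcal{D}_{\mathrm b}}
\newcommand{\Dfb}{\mathcal{D}^{\mathrm f}_{\mathrm b}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\lo}{\otimes^{\mathbf L}}
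\newcommand{\rhom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\RG}{\mathbf{R}\Gamma_{\m}}
\newcommand{\hid}{\operatorname{CI_{Hom}-id}}
\newcommand{\ciid}{\operatorname{CI-id}}
\newcommand{\cidim}{\operatorname{CI-dim}}
\newcommand{\gdim}{\operatorname{G-dim}}
\DeclareMathOperator{\Gid}{Gid}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\cmd}{cmd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Complete Intersection Injective Dimensions]{Bass' Conjecture and Localization for Complete Intersection Injective Dimensions}
\author{Claude}
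\date{Autonomous unpublished manuscript}

\keywords{Amplitude inequality, Bass conjecture, complete intersection dimensions, localization, thick subcategories}
\subjclass[2020]{primary 13D05; secondary 13C11, 13D09, 13D22}

\begin{abstract}
We strengthen the main results of Sather-Wagstaff and Totushek on the complete intersection Hom injective dimension over a local ring. We prove that (a) Bass' conjecture holds, with the optimal amplitude bound, on the whole thick subcategory generated by the homologically finite complexes for which this dimension is finite, (b) the Gorenstein injective dimension of every bounded complex is also bounded above by its complete intersection injective dimension, (c) for homologically finite complexes over any local ring, the two complete intersection injective dimensions agree and localize, and (d) without finite generation they are incomparable, and the Hom version does not localize. This settles a question of Sather-Wagstaff and Totushek and one of Dey, Ferraro, and Gheibi.
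\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent\textbf{Convention.}
Rings are commutative and noetherian, $(R,\m,k)$ is local, and $\cmd(R)=\dim(R)-\depth(R)$. Results of~\cite{SWT} are numbered as in the arXiv version of September 2018.

\medskip

Bass~\cite{Bass} conjectured that a local ring with a non-zero finitely generated module of finite injective dimension is Cohen-Macaulay. This was proved by Peskine and Szpiro~\cite{PS} and by Roberts~\cite{Ro}. Sather-Wagstaff and Totushek~\cite{SWT} weakened the hypothesis using the \emph{quasi-deformations} of Avramov, Gasharov, and Peeva~\cite{AGP}. These are pairs of local homomorphisms $R\xrightarrow{\varphi}R'\leftarrow Q$ where $\varphi$ is flat and $R'$ is the quotient of $Q$ by a regular sequence. Taking infima over all quasi-deformations, one attaches two invariants to a homologically bounded complex $X$:
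\begin{align*}
\ciid_R(X)&=\inf\{\id_Q(R'\otimes_RX)-\pd_Q(R')\},\\
\hid_R(X)&=\inf\{\id_Q(\rhom_R(R',X))-\pd_Q(R')\}.
\end{align*}
The first is due to Sahandi, Sharif, and Yassemi~\cite{SSY}. The second is the subject of~\cite{SWT}, where it is shown to bound the Gorenstein injective dimension from above \cite[Theorem~3.3]{SWT} and to satisfy Bass' conjecture \cite[Theorem~5.4]{SWT}.

The proof of the latter result applies the classical theorem over $Q$, so it needs one quasi-deformation that works for the whole module. An object assembled from several pieces of finite dimension comes with several unrelated quasi-deformations. Our first main result covers all such objects. Let $\T(R)$ be the thick subcategory of the derived category generated by the homologically finite complexes $X$ with $\hid_R(X)<\infty$.

\begin{intthm}\label{A}
Every non-zero $X\in\T(R)$ satisfies $\amp(X)\geq\cmd(R)$. In particular, if $\T(R)$ contains a non-zero module, then $R$ is Cohen-Macaulay.
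\end{intthm}

See Theorem~\ref{main}, which also contains a projective version. The bound is optimal, since a dualizing complex attains it. For complexes of finite injective dimension it follows from Iversen's amplitude inequality~\cite{Iv}, and Christensen, Ferraro, and Holm~\cite{CFeH} recently extended Bass' conjecture in another direction, to derived complete modules of finite injective dimension. Example~\ref{strict} shows that $\T(R)$ can contain complexes for which no quasi-deformation works.

The next result, Theorem~\ref{gid} below, sharpens the bound of \cite[Theorem~3.3]{SWT}.

\begin{intthm}\label{B}
Every homologically bounded $R$-complex $X$ satisfies
\[
\Gid_R(X)\leq\min\{\ciid_R(X),\hid_R(X)\}.
\]
\end{intthm}

Sather-Wagstaff and Totushek ask in \cite[Question~3.10]{SWT} whether their invariant localizes. The best answer so far is due to Dey, Ferraro, and Gheibi~\cite{DFG}. They show that it does, and that it equals $\ciid$, for homologically finite complexes over a ring with a dualizing complex. They ask whether its finiteness descends from the completion \cite[Question~5.4]{DFG}. Our last two results, Theorems~\ref{finite} and~\ref{fail} below, settle both questions.

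\begin{intthm}\label{C}
If $X$ is a homologically finite $R$-complex, then
\[
\hid_R(X)=\ciid_R(X)=\hid_{\wh R}(\wh R\otimes_RX),
\]
and $\hid_{R_\p}(X_\p)\leq\hid_R(X)$ for all $\p\in\Spec(R)$.
\end{intthm}

\begin{intthm}\label{D}
Over any field, there is a local ring $R$ essentially of finite type with a prime ideal $\p$ and a module $M$ such that
\[
\hid_R(M)<\infty=\hid_{R_\p}(M_\p).
\]
Moreover, each of $\ciid_R$ and $\hid_R$ is finite on some bounded complex on which the other is infinite.
\end{intthm}

In particular, Theorem~\ref{B} applies to complexes that \cite[Theorem~3.3]{SWT} does not reach. Section~\ref{back} records the results we quote, and Appendix~\ref{app} builds the ring underlying the examples of Section~\ref{secfail}.

\section{Background}\label{back}

Complexes are indexed homologically. We write $\Db(R)$ and $\Dfb(R)$ for the subcategories of the derived category $\D(R)$ given by the complexes with bounded and with finitely generated total homology, respectively. Set $\amp(X)=\sup(X)-\inf(X)$ and $\width_R(X)=\inf(k\lo_RX)$. For a flat map $\varphi\colon R\to R'$, set $X^\varphi=\rhom_R(R',X)$. Localizing a quasi-deformation at a prime over $\p$ shows that $\ciid_R(X)<\infty$ implies $\ciid_{R_\p}(X_\p)<\infty$.

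Let $D$ be a normalized dualizing complex for $\wh R$. For $X\in\Dfb(R)$ put $X^\dagger=\rhom_{\wh R}(\wh R\otimes_RX,D)$. Grothendieck duality and local duality give
\[
\Ext_{\wh R}(X^\dagger,k)\cong\Ext_R(k,X)\qquad\text{and}\qquad\amp(\RG X^\dagger)=\amp(X).
\]

\begin{fact}\label{flat}
Flat $R$-modules have finite projective dimension \cite[Fact~2.1]{SWT}. If $R\to R'$ is flat and local, then $R$ is in the thick subcategory of $\D(R)$ generated by the free $R'$-modules; this is \cite[Proposition~A.3]{SWT}, which builds on work of Mathew.
\end{fact}

\begin{fact}\label{foxby}
Let $D'$ be a dualizing complex for a local ring $R'$. The \emph{Bass class} consists of the $Z\in\Db(R')$ such that $\rhom_{R'}(D',Z)$ is bounded and the evaluation morphism $D'\lo_{R'}\rhom_{R'}(D',Z)\to Z$ is an isomorphism. It contains every complex of finite injective dimension. A complex $Y\in\Db(R')$ has finite flat dimension if and only if $D'\lo_{R'}Y$ has finite injective dimension. See \cite[(3.2)]{AF}.
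\end{fact}

\begin{fact}\label{gfact}
For $X\in\Db(R)$, one has $\Gid_R(X)<\infty$ if and only if $\rhom_R(\wh R,X)$ is in the Bass class of $\wh R$; see \cite[Theorem~A]{CSW} and \cite[Theorem~4.4]{CFrH}. In particular, these complexes form a thick subcategory. Each of $\id_R(X)$, $\hid_R(X)$, and $\Gid_R(X)$, when finite, equals
\[
\sup\{\depth(R_\p)-\width_{R_\p}(X_\p)\mid\p\in\Spec(R)\};
\]
see \cite[Theorem~C]{CSW} and \cite[Theorem~3.3]{SWT}.
\end{fact}

A complex $Y\in\Dfb(R)$ has $\cidim_R(Y)<\infty$ if $\pd_Q(R'\otimes_RY)<\infty$ for some quasi-deformation. One may take $Q$ and $R'$ to be complete, so this property ascends to $\wh R$. Set $Y^*=\rhom_R(Y,R)$.

\begin{fact}\label{gdim}
The complexes of finite G-dimension form a thick subcategory of $\Dfb(R)$ that contains those of finite CI-dimension. For such a complex $Y$, the dual $Y^*$ is bounded, biduality $Y\to Y^{**}$ is an isomorphism, and
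\[
-\inf(Y^*)=\gdim_R(Y)=\depth(R)-\depth_R(Y).
\]
See \cite[Chapter~2]{Ch}, \cite[(1.4)]{AGP}, and~\cite{SW04}.
\end{fact}

\begin{fact}\label{dfg}
Let $X\in\Dfb(R)$. By \cite[5.1--5.3 and 5.5]{DFG}, the following hold.
\begin{enumerate}[\rm(a)]
\item If $\hid_R(X)<\infty$, then $\ciid_R(X)<\infty$.
\item One has $\ciid_R(X)<\infty$ if and only if $\cidim_{\wh R}(X^\dagger)<\infty$.
\item If $\ciid_R(X)<\infty$, then $\id_Q(R'\otimes_RX)<\infty$ for some quasi-deformation with $R'/\m R'$ Gorenstein.
\end{enumerate}
Each of $\ciid_R(X)$ and $\hid_R(X)$, when finite, equals $\depth(R)-\inf(X)$, by \cite[Proposition~2.11]{SW08} and \cite[Corollary~3.4]{SWT}.
\end{fact}

\begin{fact}\label{eis}
Let $R'=Q/(t_1,\dots,t_c)$, where $Q$ is local with residue field $l$ and $t_1,\dots,t_c$ is a regular sequence. Given $Z\in\Dfb(R')$, lift the differential of a minimal free resolution to matrices $\wt\partial$ over $Q$, and write $\wt\partial^2=\sum_jt_j\theta_j$. The $\theta_j$ induce commuting operators $\chi_j$ on $\Ext_{R'}(Z,l)$ that do not depend on the lift~\cite{Ei}. One has $\pd_Q(Z)<\infty$ if and only if $\Ext_{R'}(Z,l)$ is finitely generated over $l[\chi_1,\dots,\chi_c]$. For modules see~\cite{Gu}, \cite[(4.2)]{AGP}, and~\cite{AS}; for complexes, pass to a high syzygy.
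\end{fact}

\section{Cohomology Operators and the Cohen-Macaulay Property}

This section is devoted to Theorem~\ref{A}. The first step is to compare different quasi-deformations inside one ring of operators that acts on $\Dfb(R)$. The construction is Eisenbud's~\cite{Ei}; a closely related ring is studied by Alvite and Majadas~\cite{AM}.

\begin{constr}\label{ops}
Assume that $R$ is complete. Write $R=P/I$, where $P$ is a power series ring over a field of characteristic zero or over a Cohen ring. By formal smoothness \cite[\S\S28--29]{Ma}, local homomorphisms out of $P$ lift along surjections of complete local rings. Set $N=\Hom_P(I,R)$.

Let $F$ be a resolution of $Y\in\Dfb(R)$ by finitely generated free modules, and lift its differential to matrices $\wt\partial$ over $P$. The entries of $\wt\partial^2$ are in $I$, and $\wt\partial^2$ commutes with $\wt\partial$. So each $\nu\in N$ gives a chain map $\nu(\wt\partial^2)\colon F\to\Sigma^2F$. If $\wt g$ lifts a chain map between two such resolutions, then $h=\wt\partial\wt g-\wt g\wt\partial$ has entries in $I$, and
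\[
\wt\partial^2\wt g-\wt g\wt\partial^2=\wt\partial h+h\wt\partial.
\]
Applying $\nu$ shows that $\nu$ defines a natural morphism $Y\to\Sigma^2Y$, independent of all choices and compatible with $\Sigma$. By naturality, any two of these commute. Thus $S=\operatorname{Sym}_R(N)$, with $N$ in degree $2$, acts centrally on $\Dfb(R)$.

It follows that $E(Y)=\Ext_R(Y,k)$ is a graded module over the noetherian ring $\bar S=S/\m S$, and exact triangles give long exact sequences of $\bar S$-modules. When $E(Y)$ is finitely generated, let $V(Y)\subseteq\Spec(\bar S)$ be its support.
\end{constr}

\begin{lem}\label{support}
Assume that $R$ is complete, and let $Y,Y'\in\Dfb(R)$ be such that $\cidim_R(Y)<\infty$. Then $E(Y)$ is finitely generated over $\bar S$. If $E(Y')$ is finitely generated and $V(Y')\subseteq V(Y)$, then $\cidim_R(Y')<\infty$.
\end{lem}

\begin{proof}
Choose a quasi-deformation $R\to R'=Q/\ft$ with $Q$ complete and $\pd_Q(R'\otimes_RY)<\infty$. Let $\ft$ be generated by the regular sequence $t_1,\dots,t_c$, and let $l$ be the residue field of $Q$. Lift $P\to R'$ to a homomorphism $\psi\colon P\to Q$. Then $\psi(I)\subseteq\ft$, and the coordinates of the induced map $I\to\ft/\ft^2\cong(R')^c$ are elements
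\[
\nu_1,\dots,\nu_c\in\Hom_P(I,R')\cong R'\otimes_RN.
\]
The isomorphism holds because $R'$ is flat over $R$. Let $\chi_j\in l\otimes_k\bar S$ be the image of $\nu_j$.

For any $Y''\in\Dfb(R)$ with minimal free resolution $F$, the matrices $\psi(\wt\partial)$ lift the differential of $R'\otimes_RF$ to $Q$. Hence the operators of Fact~\ref{eis} act on $\Ext_{R'}(R'\otimes_RY'',l)\cong l\otimes_kE(Y'')$ as the elements $\chi_j$. So $\pd_Q(R'\otimes_RY'')$ is finite if and only if $l\otimes_kE(Y'')$ is finitely generated over $l[\chi_1,\dots,\chi_c]$. In particular, $E(Y)$ is finitely generated over $\bar S$.

When $E(Y'')$ is finitely generated over $\bar S$, graded Nakayama shows that this criterion holds if and only if the support of $l\otimes_kE(Y'')$ meets the zero set of the $\chi_j$ at most in the irrelevant ideal. This condition passes from $Y$ to $Y'$.
\end{proof}

The next proof uses cones of cohomology operators, as in Bergh's reduction of complexity~\cite{Be}. Here they serve to isolate one component of the support.

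\begin{prop}\label{map}
Assume that $R$ is complete. Let $Y\not\simeq0$ be in the thick subcategory of $\Dfb(R)$ generated by the complexes of finite CI-dimension. Then there is a morphism $g\colon Y\to Y'$ in $\Dfb(R)$ with $\cidim_R(Y')<\infty$ and $\Ext_R(g,k)\neq0$.
\end{prop}

\begin{proof}
Say that $Y$ is built from complexes $U_1,\dots,U_r$ of finite CI-dimension. By Lemma~\ref{support}, the non-zero module $E(Y)$ is finitely generated, and $V(Y)\subseteq\bigcup_iV(U_i)$. Let $\p$ be a minimal element of $V(Y)$. It is homogeneous, and it lies in some $V(U_i)$. Choose homogeneous elements $z_1,\dots,z_m\in S$ whose images generate $\p$.

Set $Y_0=Y$. Suppose that $Y_{j-1}$ has been constructed, with $E(Y_{j-1})$ finitely generated and $E(Y_{j-1})_\p$ of finite length. Choose a power $z$ of $z_j$ that kills $E(Y_{j-1})_\p$, and form an exact triangle
\[
\Sigma^{-\deg z}Y_{j-1}\xrightarrow{z}Y_{j-1}\to Y_j\to.
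\]
Up to shifts, $E(Y_j)$ is an extension of the kernel and the cokernel of $z$ on $E(Y_{j-1})$. So it is finitely generated, it has finite length at $\p$, and its support is contained in $V(Y_{j-1})$ and in the zero set of $z_j$. Moreover, $E(Y_j)_\p\to E(Y_{j-1})_\p$ is surjective.

Let $g\colon Y\to Y'=Y_m$ be the composition. Then $E(Y')_\p$ surjects onto $E(Y)_\p\neq0$. Every prime in $V(Y')$ contains $\p$, so $V(Y')\subseteq V(U_i)$, and Lemma~\ref{support} applies.
\end{proof}

The morphism $g$ is all that we need in order to bring in a big Cohen-Macaulay module, following Hochster's approach to the intersection theorems~\cite{Ho}.

\begin{thm}\label{core}
Let $g\colon Y\to Y'$ be a morphism in $\Dfb(R)$ such that $\Ext_R(g,k)\neq0$. If $\gdim_R(Y)<\infty$ and $\cidim_R(Y')<\infty$, then $\amp(\RG Y)\geq\cmd(R)$.
\end{thm}

\begin{proof}
Set $d=\dim(R)$. Choose a quasi-deformation $R\to R'=Q/\ft$ such that $Z=R'\otimes_RY'$ is perfect over $Q$, and set $c=\pd_Q(R')$. By Hochster~\cite{Ho} and Andr\'e~\cite{An}, there is a balanced big Cohen-Macaulay $Q$-module $B_Q$. Set $B=B_Q/\ft B_Q\simeq R'\lo_QB_Q$. A system of parameters of $R$ is part of one for $R'$, hence is $B$-regular. Therefore $B\neq\m B$, and $\HH^i_\m(B)=0$ for $i\neq d$. For $U\in\Dfb(R)$ consider the natural morphism
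\[
\vartheta_U\colon U\lo_RB\to\rhom_R(U^*,B).
\]

Claim 1: $\vartheta_{Y'}$ is an isomorphism. Set $Z^*=\rhom_{R'}(Z,R')\simeq R'\otimes_R(Y')^*$. Then $\vartheta_{Y'}$ is the case $C=B_Q$ of the morphism
\[
Z\lo_{R'}(R'\lo_QC)\to\rhom_{R'}(Z^*,R'\lo_QC),
\]
which is natural in $C\in\D(Q)$. Since $R'\lo_QC\simeq\Sigma^c\rhom_Q(R',C)$, the target is $\Sigma^c\rhom_Q(Z^*,C)$, and $Z^*\simeq\Sigma^c\rhom_Q(Z,Q)$ is perfect over $Q$. Thus both sides are exact functors of $C$ that preserve direct sums. For $C=Q$ the morphism is biduality for $Z$, which is an isomorphism by Fact~\ref{gdim}. So it is an isomorphism for every $C$.

Claim 2: If $\amp(\RG Y)<\cmd(R)$, then $\RG(\vartheta_Y)=0$. Set $a=\depth_R(Y)=-\sup(\RG Y)$ and $b=-\inf(\RG Y)$. The source of $\RG(\vartheta_Y)$ is $\RG Y\lo_RB$, whose homology lies in degrees at least $-b$. The target is $\rhom_R(Y^*,\RG B)$. By Fact~\ref{gdim}, its homology lies in degrees at most
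\[
-d-\inf(Y^*)=-d+\depth(R)-a=-a-\cmd(R)<-b.
\]
Every morphism between two such complexes is zero, which proves the claim.

Suppose that $\amp(\RG Y)<\cmd(R)$. By naturality, $\vartheta_{Y'}\circ(g\lo_RB)$ factors through $\vartheta_Y$. The two claims then give $\RG(g\lo_RB)=0$. Apply $k\lo_R-$, which does not distinguish a complex from its derived $\m$-torsion. We get
\[
\Tor^R(k,g)\otimes_k\Tor^R(k,B)=0.
\]
As $B\neq\m B$, it follows that $\Tor^R(k,g)=0$. Its $k$-dual is $\Ext_R(g,k)$, so this is a contradiction.
\end{proof}

Part (a) of the following result is Theorem~\ref{A}.

\begin{thm}\label{main}
\begin{enumerate}[\rm(a)]
\item If $0\not\simeq X\in\T(R)$, then $\amp(X)\geq\cmd(R)$.
\item If $M\neq0$ is a module in the thick subcategory of $\Dfb(R)$ generated by the complexes of finite CI-dimension, then $\dim(R)\leq\dim_R(M)+\gdim_R(M)$.
\end{enumerate}
\end{thm}

\begin{proof}
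Set $Y=X^\dagger$ in case (a), and $Y=\wh R\otimes_RM$ in case (b). Then $Y$ is in the thick subcategory of $\Dfb(\wh R)$ generated by the complexes of finite CI-dimension; in case (a) this uses Fact~\ref{dfg}. In particular, $Y$ has finite G-dimension. Proposition~\ref{map} and Theorem~\ref{core} give $\amp(\RG Y)\geq\cmd(\wh R)=\cmd(R)$. In case (a) the left side is $\amp(X)$. In case (b) it is $\dim_R(M)-\depth_R(M)$, and Fact~\ref{gdim} finishes the proof.
\end{proof}

Our argument needs the generators of $\T(R)$ to be homologically finite, and we leave the following open.

\begin{question}
Must $R$ be Cohen-Macaulay if a non-zero finitely generated module lies in the thick subcategory of $\Db(R)$ generated by all complexes of finite complete intersection Hom injective dimension?
\end{question}

\section{Comparison of Injective Dimensions}

Here we prove Theorems~\ref{B} and~\ref{C}. The main point in the first of them is that the next result requires nothing of the fibres of $R\to R'$.

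\begin{prop}\label{restrict}
Let $R\to R'\leftarrow Q$ be a quasi-deformation, and let $Z\in\Db(R')$. If $\id_Q(Z)<\infty$, then $\Gid_R(Z)<\infty$.
\end{prop}

\begin{proof}
We check that $\rhom_R(\wh R,Z)$ is in the Bass class of $\wh R$. It is bounded by Fact~\ref{flat}. Write $R'=Q/(t_1,\dots,t_c)$ with $t_1,\dots,t_c$ a regular sequence.

Claim 1: $\rhom_{\wh R}(D,\rhom_R(\wh R,Z))\simeq\rhom_R(D,Z)$ is bounded. As $D$ has finite injective dimension over $R$, it suffices to treat $\rhom_R(I,Z)$ for an injective $R$-module $I$. The module $J=R'\otimes_RI$ is injective over $R$, because $R'$ is flat. Hence $\Ext^i_{R'}(J,J)\cong\Ext^i_R(I,J)=0$ for $i>0$. The homology modules of $R'\lo_QJ$ are finite direct sums of copies of $J$. So this complex splits in $\D(R')$ as the sum of its shifted homology modules, and $J$ is a summand. Thus $\rhom_R(I,Z)\simeq\rhom_{R'}(J,Z)$ is a summand of the bounded complex
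\[
\rhom_{R'}(R'\lo_QJ,Z)\simeq\rhom_Q(J,Z).
\]

Claim 2: The evaluation morphism for $\rhom_R(\wh R,Z)$ is an isomorphism. For $U\in\Db(R')$, let $\Psi(U)$ be a cone of the evaluation morphism for $\rhom_R(\wh R,U)$. Set $Q_j=Q/(t_1,\dots,t_j)$ and $Z_j=\rhom_{Q_j}(R',Z)\in\D(R')$, so that $Z_c\simeq Z$. Applying $\rhom_{Q_{j+1}}(R',-)$ to the change-of-rings triangle
\[
Z\to\rhom_{Q_j}(Q_{j+1},Z)\to\Sigma^{-1}Z\to
\]
gives an exact triangle $Z_{j+1}\to Z_j\to\Sigma^{-1}Z_{j+1}\to$ in $\D(R')$. So each $Z_j$ is built from $Z$, and Claim 1 gives $\inf(\Psi(Z_j))>-\infty$.

The complex $Z_0$ has finite injective dimension over $R'$, hence over $R$. Thus $\Psi(Z_0)\simeq0$ by Fact~\ref{foxby}. If $\Psi(Z_j)\simeq0$, then the triangle gives $\Psi(Z_{j+1})\simeq\Sigma^{2}\Psi(Z_{j+1})$. Since the homology of this complex is bounded below, it vanishes. By induction $\Psi(Z)\simeq0$. Now apply Fact~\ref{gfact}.
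\end{proof}

Together with \cite[Theorem~3.3]{SWT}, the next result gives Theorem~\ref{B}.

\begin{thm}\label{gid}
For every $X\in\Db(R)$ one has $\Gid_R(X)\leq\ciid_R(X)$.
\end{thm}

\begin{proof}
Let $R\to R'\leftarrow Q$ be a quasi-deformation such that $Z=R'\otimes_RX$ has finite injective dimension over $Q$. Every direct sum of copies of $Z$ has the same property, so it has finite Gorenstein injective dimension over $R$ by Proposition~\ref{restrict}. By Fact~\ref{flat}, the complex $X$ is in the thick subcategory generated by these sums. Hence $\Gid_R(X)<\infty$.

Given $\p\in\Spec(R)$, choose a prime of $R'$ minimal over $\p R'$, and let $\q$ be its preimage in $Q$. Then $\depth(Q_\q)=\depth(R_\p)+\pd_Q(R')$ and $\width_{Q_\q}(Z_\q)=\width_{R_\p}(X_\p)$. The formula in Fact~\ref{gfact}, used over $Q$ and over $R$, now gives $\Gid_R(X)\leq\id_Q(Z)-\pd_Q(R')$.
\end{proof}

For rings with a dualizing complex, the following lemma is proved in \cite[Section~4]{DFG} by Bergh's method~\cite{Be}. We avoid that hypothesis by approximating the operators of $\wh R$ by morphisms over $R$.

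\begin{lem}\label{small}
Let $X\in\Dfb(R)$ be such that $\ciid_R(X)<\infty$. Then there is a complex $U\in\Dfb(R)$ with $\id_R(U)<\infty$ and $\Supp_R(U)=\Supp_R(X)$.
\end{lem}

\begin{proof}
Use Construction~\ref{ops} over $\wh R$. Among the $U\in\Dfb(R)$ such that $\Supp_R(U)=\Supp_R(X)$ and $E(U^\dagger)$ is finitely generated, choose one for which $E(U^\dagger)$ has least Krull dimension. The set is not empty, as it contains $X$ by Fact~\ref{dfg} and Lemma~\ref{support}.

Suppose that this dimension is positive. Choose a homogeneous $z\in S$ of degree $e>\amp(U)$ that is a parameter on $E(U^\dagger)$. Under duality, $z$ corresponds to an element of $\wh R\otimes_R\Ext^e_R(U,U)$. Modulo $\m$, this element equals a morphism $\eta\colon U\to\Sigma^eU$ of $\D(R)$, so $\eta^\dagger$ acts on $E(U^\dagger)$ as $z$ does. Let $U'$ be a cone of $\eta$. Then $E((U')^\dagger)$ is finitely generated of smaller dimension. Also $\HH(\eta)=0$, so $\Supp_R(U')=\Supp_R(U)$. This contradicts the choice of $U$.

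Thus $E(U^\dagger)\cong\Ext_R(k,U)$ has finite length, and so $\id_R(U)<\infty$.
\end{proof}

We can now prove Theorem~\ref{C}.

\begin{thm}\label{finite}
For $X\in\Dfb(R)$ one has
\[
\hid_R(X)=\ciid_R(X)=\hid_{\wh R}(\wh R\otimes_RX),
\]
and $\hid_{R_\p}(X_\p)\leq\hid_R(X)$ for all $\p\in\Spec(R)$.
\end{thm}

\begin{proof}
For the first equality, by Fact~\ref{dfg} it suffices to assume $\ciid_R(X)<\infty$ and show $\hid_R(X)<\infty$. Choose a quasi-deformation $R\xrightarrow{\varphi}R'\leftarrow Q$ with Gorenstein closed fibre such that $Z=R'\otimes_RX$ has finite injective dimension over $Q$. Since $Z$ is homologically finite, we may complete $R'$ and $Q$. Let $D'$ be a dualizing complex for $R'$, and set $C=\rhom_R(R',R)\in\Db(R')$. As $\pd_R(R')<\infty$, tensor evaluation gives
\begin{equation}\label{eval}
U^\varphi\simeq C\lo_RU\simeq C\lo_{R'}(R'\otimes_RU)\qquad\text{for all }U\in\Dfb(R).
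\end{equation}

Take $U$ as in Lemma~\ref{small}. Since the closed fibre is Gorenstein, $R'\otimes_RU$ has finite injective dimension over $R'$ by~\cite{FT}. By Fact~\ref{foxby}, it is isomorphic to $D'\lo_{R'}W$ for a perfect $R'$-complex $W$, and $\Supp(W)=\Supp(Z)$. By~\eqref{eval}, the complex $D'\lo_{R'}(C\lo_{R'}W)\simeq U^\varphi$ has finite injective dimension over $R'$. Hence $C\lo_{R'}W$ has finite flat dimension.

Let $K$ be the Koszul complex on generators of the annihilator of $\Hom_{\D(R')}(Z,Z)$. Then $Z$ is a summand of $K\otimes_{R'}Z$, and $\Supp(K)=\Supp(W)$. By the theorem of Hopkins and Neeman~\cite{Ne}, the latter equality puts $K$ in the thick subcategory generated by $W$. So $C\otimes_{R'}K$ has finite flat dimension, and therefore finite projective dimension, over $R'$. It follows that $(C\otimes_{R'}K)\lo_{R'}Z$ is in the thick subcategory generated by direct sums of copies of $Z$, so it has finite injective dimension over $Q$. By~\eqref{eval}, it has $X^\varphi\simeq C\lo_{R'}Z$ as a summand. Thus $\hid_R(X)<\infty$.

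The second equality follows from the first one and Fact~\ref{dfg}(b), because $X$ and $\wh R\otimes_RX$ have the same dual $X^\dagger$.

Finally, assume that $\hid_R(X)<\infty$. Finiteness of $\ciid$ localizes, so the first equality, used over $R$ and over $R_\p$, gives $\hid_{R_\p}(X_\p)<\infty$. The inequality now follows from the formula in Fact~\ref{gfact}.
\end{proof}

\section{Failure of Localization}\label{secfail}

In this section $k$ is any field, and we prove Theorem~\ref{D}. Let $T^+$, $T$, and $(R_0,\m_0)$ be as in Proposition~\ref{incomp}. Write $x_1=x$ and $x_2=y$, and set $M_i=R_0/x_iR_0$. We begin with the example announced after Theorem~\ref{A}.

\begin{ex}\label{strict}
The ring $T^+/(x_2^2)$ is flat over $k[x_1,x_2]/(x_2^2)$, so $x_1$ is regular on it. Its localization at the preimage of $\m_0$ is thus a deformation of $R_0$ over which $M_1$ has projective dimension $1$. Hence $M_1$ has finite CI-dimension, and so does $M_2$ by symmetry. Let $D_0$ be a dualizing complex for $R_0$. By Fact~\ref{dfg} and Theorem~\ref{finite}, the complex $\rhom_{R_0}(M_1\oplus M_2,D_0)$ lies in $\T(R_0)$. By Fact~\ref{dfg} and Proposition~\ref{incomp}, its complete intersection Hom injective dimension is infinite.
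\end{ex}

To obtain Theorem~\ref{D}, we place the two deformations of $R_0$ on the two analytic branches of an irreducible surface. Both branches pass through the closed point, and both are seen at the generic point.

\begin{constr}\label{surface}
Let $O$ be the localization of $k[\alpha,\beta,\gamma]/(\beta^2+\alpha\beta-\alpha^3)$ at the origin. It is a domain; call its field of fractions $\kappa$. Let $\sigma\in\alpha k[[\alpha]]$ satisfy $\sigma^2+\sigma=\alpha$. In $\wh O$, the elements
\[
a_1=\beta-\sigma\alpha\qquad\text{and}\qquad a_2=\beta+(\sigma+1)\alpha
\]
satisfy $a_1a_2=0$. Let $\q_1$ and $\q_2$ be the kernels of the surjections $O\to k[\gamma]_{(\gamma)}$ that fix $\gamma$, send $\alpha$ to $\gamma^2+\gamma$, and send $\beta$ to $-(\gamma+1)(\gamma^2+\gamma)$ and $\gamma(\gamma^2+\gamma)$, respectively. In $\wh O/\q_i\wh O=k[[\gamma]]$ one has $\sigma=\gamma$, and so $a_i=\pm(2\gamma+1)(\gamma^2+\gamma)\neq0$.

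As $\alpha\notin\q_i$, the ring $O_{\q_i}$ is a discrete valuation ring. Hence the injective hull $E_i=E_O(O/\q_i)$ has finite projective dimension over $O$, and $V_i=\Hom_O(E_i,E_i)$ is the completion of $O_{\q_i}$. The fibre of $O\to\wh O$ at $\q_i$ is a field, so $E_i'=\wh O\otimes_OE_i$ is the injective hull of $\wh O/\q_i\wh O$. In particular, $a_i$ acts bijectively on $E'_i$.

Set $\Lambda=k[s_1,s_2]/(s_1s_2)$. Map it to $T^+$ by $s_i\mapsto x_i^2$, and to $\wh O[t]$ by $s_i\mapsto a_it$. Let $R$, $R'$, and $Q$ be the localizations at the origin of
\[
T\otimes_kO,\qquad T\otimes_k\wh O,\qquad\text{and}\qquad T^+\otimes_\Lambda\wh O[t],
\]
respectively. Since $T^+$ is flat over $k[x_1,x_2]/(x_1^2x_2^2)$, the ring $Q$ is flat over
\[
\wh O[t,x_1,x_2]/(x_1^2-a_1t,\ x_2^2-a_2t),
\]
which is free over $\wh O[t]$. So $t$ is $Q$-regular, and $R\xrightarrow{\varphi}R'=Q/tQ$ is a quasi-deformation. Inverting $a_1$ kills $a_2$ and turns the displayed ring into $\wh O[1/a_1][x_1,x_2]/(x_2^2)$, with $t=x_1^2/a_1$. The same holds with the indices exchanged. Thus $x_i$ is regular on $Q[1/a_i]$ and divides $t$ there, so
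\begin{equation}\label{fd}
(R'/x_iR')[1/a_i]\cong Q[1/a_i]/(x_i)\quad\text{has finite flat dimension over }Q.
\end{equation}
\end{constr}

\begin{thm}\label{fail}
Let $R$ be as in Construction~\ref{surface}, and let $\p=\m_0R$, a prime ideal with $R/\p=O$.
\begin{enumerate}[\rm(a)]
\item There is an $R$-module $M$ with $\hid_R(M)<\infty=\hid_{R_\p}(M_\p)$.
\item There are $X,Z\in\Db(R)$ with
\[
\hid_R(X)<\infty=\ciid_R(X)\qquad\text{and}\qquad\ciid_R(Z)<\infty=\hid_R(Z).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $K$ be the Koszul complex on generators of $\m_0$. The complex $K\otimes_{R_0}M_i$ has homology of finite length, so it is isomorphic in $\D(R_0)$ to a bounded complex $L_i$ of finite length modules. Set $L_i^\vee=\Hom_k(L_i,k)$. Since $R\otimes_{R_0}L_i\cong L_i\otimes_kO$, for each $O$-module $V$ we have
\[
L_i^\vee\otimes_kV\simeq\rhom_O(R\otimes_{R_0}L_i,V)\qquad\text{in }\D(R).
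\]
Put $X=\bigoplus_{i=1}^2L_i^\vee\otimes_kV_i$ and $Z=\bigoplus_{i=1}^2L_i^\vee\otimes_kE_i$. Also put
\[
W_i=R'\otimes_{R_0}L_i\cong L_i\otimes_k\wh O.
\]
As $W_i\simeq K\otimes_{R_0}R'/x_iR'$, the complex $W_i[1/a_i]$ has finite flat dimension over $Q$ by~\eqref{fd}.

Claim 1: $\hid_R(X)<\infty$ and $\ciid_R(Z)<\infty$. By adjointness, and because $a_i$ acts bijectively on $E_i'$, there are isomorphisms
\begin{align*}
(L_i^\vee\otimes_kV_i)^\varphi&\simeq\rhom_O(W_i\lo_OE_i,E_i)\simeq\rhom_O(W_i[1/a_i]\lo_OE_i,E_i),\\
R'\otimes_R(L_i^\vee\otimes_kE_i)&\simeq\rhom_{\wh O}(W_i,E_i')\simeq\rhom_{\wh O}(W_i[1/a_i],E_i').
\end{align*}
The complex $W_i[1/a_i]\lo_OE_i$ has finite flat dimension over $Q$, since $\pd_O(E_i)<\infty$. Now $Q$ is an $\wh O$-algebra, and $E_i$ and $E_i'$ are injective over $O$ and $\wh O$. So both complexes on the right have finite injective dimension over $Q$.

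Claim 2: If $U_1$ and $U_2$ are non-zero $\kappa$-vector spaces, then both $\ciid$ and $\hid$ are infinite on the $R_\p$-complex $\bigoplus_iL_i^\vee\otimes_kU_i$. Finiteness passes to summands, so we may take $U_1=U_2=\kappa$. The complex then has homology of finite length, and its dual over $\wh{R_\p}$ is $\wh{R_\p}\otimes_{R_0}(L_1\oplus L_2)$. If the claim fails, this dual has finite CI-dimension by Fact~\ref{dfg}. Composing with the flat local map $R_0\to\wh{R_\p}$ gives a quasi-deformation $R_0\to R''\leftarrow Q''$ such that $K\otimes_{R_0}R''/x_iR''$ is perfect over $Q''$ for both $i$. As $K$ is a Koszul complex on non-units, both modules $R''/x_iR''$ have finite projective dimension over $Q''$. This contradicts Proposition~\ref{incomp}.

Claim 2 applies to each of the complexes
\[
X_\p\simeq\bigoplus_iL_i^\vee\otimes_k(\kappa\otimes_OV_i)\qquad\text{and}\qquad
\rhom_R(R_\p,Z)\simeq\bigoplus_iL_i^\vee\otimes_k\Hom_O(\kappa,E_i).
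\]
Finiteness of $\ciid$ localizes, so $\ciid_R(X)=\infty$. Finiteness of $\hid$ is preserved by $\rhom_R(R_\p,-)$ according to \cite[Proposition~3.9]{SWT}, so $\hid_R(Z)=\infty$. This proves (b).

We also have $\hid_{R_\p}(X_\p)=\infty$. Truncating an injective resolution of $X$ gives an exact triangle $\Sigma^jM\to X\to I\to$, where $M$ is a module and $\id_R(I)<\infty$. Then also $\id_{R_\p}(I_\p)<\infty$. By \cite[Lemma~3.11]{SWT}, if one term of a triangle has finite injective dimension, then $\hid$ is finite on both of the other terms or on neither. Using this over $R$ and over $R_\p$ gives (a).
\end{proof}

\appendix
\section{Incompatible Deformations}\label{app}

The ring below is designed so that each of its deformations remembers a configuration of linear forms. Forcing an equation by means of a configuration is an idea from Mn\"ev's universality theorem and Vakil's work on Murphy's law~\cite{Va}, though we use no result from those sources.

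\begin{prop}\label{incomp}
Let $k$ be a field, and set $A^+=k[x,y]/(x^2y^2)$. There are a finitely generated $A^+$-algebra $T^+$, free as an $A^+$-module, and a maximal ideal of $T=T^+/(x^2,y^2)$ with residue field $k$, such that the localization $(R_0,\m_0)$ of $T$ at this ideal has the following property. There is no quasi-deformation $R_0\to R'\leftarrow Q$ for which $\pd_Q(R'/xR')$ and $\pd_Q(R'/yR')$ are both finite.
\end{prop}

\begin{proof}
Set $(c_1,c_2,c_3,c_4)=(x,x,y,y)$. In $B^+=A^+[z_0,\dots,z_4]$, set $\ell_i=z_{i-1}-c_iz_i$ for $1\leq i\leq4$. Let $\PP$ be the following set of ideals of $B^+$, ordered by inclusion:
\[
(z_0),\qquad(z_i),\ (\ell_i),\ (z_{i-1},z_i)\quad\text{for }1\leq i\leq4,\qquad e=(\ell_1,\dots,\ell_4).
\]
Each is generated by part of a basis for the linear forms. We have $z_0\in e$, because $z_0\equiv c_1c_2c_3c_4z_4=0$ modulo $e$. Let $T^+$ be the quotient of the polynomial ring $B^+[u_p,v_p,w_p\mid p\in\PP]$ by the relations
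\[
p\cdot u_p=0,\qquad u_pv_p=u_pw_p=0,\qquad u_pu_q=0\quad\text{for incomparable }p,q.
\]
This ring is graded by the monomials $\mu$ in the variables $u,v,w$. The component of $\mu$ is zero if $\mu$ is divisible by one of the monomial relations. Otherwise the $p$ with $u_p\mid\mu$ form a chain, and the component is $B^+$ modulo the largest member of this chain, or $B^+$ if the chain is empty. Hence $T^+$ is free over $A^+$.

Let $R_0$ be the localization of $T$ at the ideal generated by all the variables. Set $A=A^+/(x^2,y^2)$ and $B=A[z_0,\dots,z_4]$. The same description of components holds for $T$, with $B$ in place of $B^+$. It shows the following.
\begin{enumerate}[\rm(i)]
\item The ring $T/(u_p)$ is a polynomial ring in $v_p,w_p$, and $T/(u)=B[v,w]$.
\item If $p$ and $q$ are incomparable, then $(u_p)\cap(u_q)=0$.
\item If $p\subsetneq q$, then $\ann_T(u_pu_q)$ is generated by $q$, by $v_p,w_p,v_q,w_q$, and by the $u_r$ such that $r$ is incomparable to $p$ or to $q$.
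\end{enumerate}

Suppose that $R_0\to R'=Q/\ft$ is a quasi-deformation for which both projective dimensions are finite, with $\ft$ generated by a regular sequence $t_1,\dots,t_c$. Ideals of $T$ will be extended to $R'$ without comment. By flatness, this respects annihilators, intersections, regular sequences, and local cohomology.

Claim 1: If $x',x''\in Q$ both lift $x$, then the class of $x'x''$ in $\ft/\ft^2\cong(R')^c$ has a unit coordinate. The same holds for $y$. Indeed, $R'$ is flat over $A$, so the minimal free resolution of $R'/xR'$ is $\cdots\xrightarrow{x}R'\xrightarrow{x}R'$. Lift its differentials alternately to $x'$ and $x''$. If no coordinate were a unit, then the operators of Fact~\ref{eis} would be zero on an infinite-dimensional Ext module. This would give $\pd_Q(R'/xR')=\infty$.

From now on we work in $\bar Q=Q/\ft^3$, filtered by the powers of $\ft$. Its associated graded ring is $G=R'[\tau_1,\dots,\tau_c]/(\tau)^3$, which is free over $R'$. For an ideal $J\subseteq\bar Q$, let $\gr(J)\subseteq G$ be its ideal of initial forms. Call $J$ a \emph{flat lift} of $\fa\subseteq R'$ if $\gr(J)=\fa G$. We use two observations.
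\begin{enumerate}[\rm(1)]
\item Let $J'\subseteq J$ be ideals such that $\gr(J)\subseteq\fa G$ and $J'$ maps onto $\fa$. Then $J'=J$, this ideal is a flat lift of $\fa$, and $J\cap\ft=\ft J$.
\item If $J$ is a flat lift of $\fa$ and $f\in\bar Q$ maps to a regular element of $R'/\fa$, then $J+(f)$ is a flat lift of $\fa+fR'$.
\end{enumerate}
The first holds because $\gr(J')\supseteq\fa G$, and nested ideals with the same initial forms are equal. The second holds because the initial form of $f$ is regular on $\gr(\bar Q/J)=G/\fa G$.

Claim 2: There are lifts $\wt u_p\in\bar Q$ of the $u_p$ such that each $(\wt u_p)$ is a flat lift of $(u_p)$, the ideal $(\wt u_p\mid p\in\PP)$ is a flat lift of $(u)$, and $\wt u_p\wt u_q=0$ for incomparable $p,q$.

Set $\fb_p=(v_p,w_p)$ and $\fb=\prod_p\fb_p$. By (i) and the relations $\fb_pu_p=0$, we have
\[
\Gamma_{\fb_p}(R')=(u_p),\qquad\HH^1_{\fb_p}(R')=0,\qquad\Gamma_{\fb}(R')=(u).
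\]
Use the same symbols for the preimages of $\fb_p$ and $\fb$ in $\bar Q$. The module $\ft\bar Q$ has a finite filtration by free $R'$-modules, so $\HH^1_{\fb_p}(\ft\bar Q)=0$. Thus $u_p$ lifts to an element $\wt u_p\in\Gamma_{\fb_p}(\bar Q)\subseteq\Gamma_\fb(\bar Q)$. The initial form of a torsion element is torsion. So (1), applied to $\Gamma_{\fb_p}(\bar Q)$ and to $\Gamma_\fb(\bar Q)$, gives the first two assertions. For incomparable $p,q$, the initial forms of $(\wt u_p)\cap(\wt u_q)$ lie in $u_pG\cap u_qG$, which is zero by (ii). This proves the claim.

Every $f\in R'$ that kills $u_p$ has a lift that kills $\wt u_p$. Indeed, any lift $\wt f$ satisfies $\wt f\wt u_p\in(\wt u_p)\cap\ft=\ft\wt u_p$, so it can be corrected by an element of $\ft$. Choose such lifts $\wt v_p$ and $\wt w_p$. Choose also such lifts of the listed generators of $p$, and let $\wt p$ be the ideal that they generate. Set $J=(\wt u_r,\wt v_r,\wt w_r\mid r\in\PP)$.

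Claim 3: For each $q\in\PP$, the ideal $J+\wt q$ is a flat lift of $(u,v,w)+q$, and it contains $\wt p$ whenever $p\subseteq q$.

The first assertion follows from Claim 2 and (2), since the variables $v,w$ and the generators of $q$ form a regular sequence on $B[v,w]$. For the second, let $p\subsetneq q$. The initial forms of $\ann(\wt u_p\wt u_q)$ lie in $\ann_{R'}(u_pu_q)G$. The chosen lifts of the generators in (iii) kill $\wt u_p\wt u_q$, and they belong to $J+\wt q$. By (1), they generate $\ann(\wt u_p\wt u_q)$. This annihilator contains $\wt p$, which proves the claim.

Write $\wt z_i$ and $\wt\ell_i$ for the chosen generators of $\wt p$ when $p=(z_i)$ and $p=(\ell_i)$. Let $q=(z_{i-1},z_i)$. By Claim 3 and (1), we have $J+\wt q=J+(\wt z_{i-1},\wt z_i)$, and this ideal contains $\wt\ell_i$. For any lift $c_i'$ of $c_i$, the element $\wt\ell_i-\wt z_{i-1}+c'_i\wt z_i$ is therefore in $(J+\wt q)\cap\ft=\ft(J+\wt q)$. Hence
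\[
\wt\ell_i\equiv\varepsilon_i\wt z_{i-1}-\wt c_i\wt z_i\pmod J
\]
for some lifts $\varepsilon_i$ of $1$ and $\wt c_i$ of $c_i$. By Claim 3, the ideal $J+\wt e$ contains $\wt z_0$ and every $\wt\ell_i$. Consequently
\[
(\wt c_1\wt c_2)(\wt c_3\wt c_4)\wt z_4\equiv\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4\wt z_0\equiv0\pmod{J+\wt e}.
\]

By Claim 1, the elements $\wt c_1\wt c_2$ and $\wt c_3\wt c_4$ lie in $\ft$, and their initial forms $\lambda_1,\lambda_2\in G_1$ each have a unit coefficient. Then $\lambda_1\lambda_2\in G_2$ has a unit coefficient as well. Set $\fa=(u,v,w)+e$. Since $J+\wt e$ is a flat lift of $\fa$, the last congruence gives $\lambda_1\lambda_2z_4\in\fa G_2$. Thus $z_4\in\fa R'$, and so $z_4\in\fa R_0$ by faithful flatness. But $R_0/\fa R_0$ is the localization of $A[z_4]$ at the origin, in which $z_4\neq0$. This contradiction completes the proof.
\end{proof}

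\begin{thebibliography}{99}

\bibitem{AM} S.~Alvite and J.~Majadas, \emph{A ring of cohomological operators on Ext and Tor}, \texttt{arXiv:2408.00730}.

\bibitem{An} Y.~Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018), 71--93.

\bibitem{AF} L.~L. Avramov and H.-B. Foxby, \emph{Ring homomorphisms and finite Gorenstein dimension}, Proc. London Math. Soc. (3) \textbf{75} (1997), 241--270.

\bibitem{AGP} L.~L. Avramov, V.~N. Gasharov, and I.~V. Peeva, \emph{Complete intersection dimension}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{86} (1997), 67--114.

\bibitem{AS} L.~L. Avramov and L.-C. Sun, \emph{Cohomology operators defined by a deformation}, J. Algebra \textbf{204} (1998), 684--710.

\bibitem{Bass} H.~Bass, \emph{On the ubiquity of Gorenstein rings}, Math. Z. \textbf{82} (1963), 8--28.

\bibitem{Be} P.~A. Bergh, \emph{On complexes of finite complete intersection dimension}, Homology Homotopy Appl. \textbf{11} (2009), 49--54.

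\bibitem{Ch} L.~W. Christensen, \emph{Gorenstein dimensions}, Lecture Notes in Math., vol. 1747, Springer, 2000.

\bibitem{CFeH} L.~W. Christensen, L.~Ferraro, and H.~Holm, \emph{Amplitude inequalities for local (co)homology}, preprint (2026), \texttt{arXiv:2606.02850}.

\bibitem{CFrH} L.~W. Christensen, A.~Frankild, and H.~Holm, \emph{On Gorenstein projective, injective and flat dimensions---a functorial description with applications}, J. Algebra \textbf{302} (2006), 231--279.

\bibitem{CSW} L.~W. Christensen and S.~Sather-Wagstaff, \emph{Transfer of Gorenstein dimensions along ring homomorphisms}, J. Pure Appl. Algebra \textbf{214} (2010), 982--989.

\bibitem{DFG} S.~Dey, L.~Ferraro, and M.~Gheibi, \emph{Complete intersection and quasi-homological dimensions}, preprint (2026), \texttt{arXiv:2609.26686}.

\bibitem{Ei} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

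\bibitem{FT} H.-B. Foxby and A.~Thorup, \emph{Minimal injective resolutions under flat base change}, Proc. Amer. Math. Soc. \textbf{67} (1977), 27--31.

\bibitem{Gu} T.~H. Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. \textbf{34} (1974), 167--183.

\bibitem{Ho} M.~Hochster, \emph{Topics in the homological theory of modules over commutative rings}, CBMS Regional Conf. Ser. in Math., vol.~24, Amer. Math. Soc., 1975.

\bibitem{Iv} B.~Iversen, \emph{Amplitude inequalities for complexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 547--558.

\bibitem{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Ne} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{42} (1973), 47--119.

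\bibitem{Ro} P.~C. Roberts, \emph{Le th\'eor\`eme d'intersection}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{304} (1987), 177--180.

\bibitem{SSY} P.~Sahandi, T.~Sharif, and S.~Yassemi, \emph{Homological flat dimensions}, \texttt{arXiv:0709.4078}.

\bibitem{SW04} S.~Sather-Wagstaff, \emph{Complete intersection dimensions for complexes}, J. Pure Appl. Algebra \textbf{190} (2004), 267--290.

\bibitem{SW08} S.~Sather-Wagstaff, \emph{Complete intersection dimensions and Foxby classes}, J. Pure Appl. Algebra \textbf{212} (2008), 2594--2611.

\bibitem{SWT} S.~K. Sather-Wagstaff and J.~P. Totushek, \emph{Complete intersection Hom injective dimension}, \texttt{arXiv:1809.05153}.

\bibitem{Va} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\end{thebibliography}
\end{document}
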